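\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral flow and essential spectrum]{The integral formula for the spectral flow in the presence of essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integral formula for the spectral flow holds if one assumes only that its terms exist. The path is any absolutely continuous path of selfadjoint Breuer--Fredholm operators, and the normalizing function $\chi$ is any $C^1$-function with limits $\pm1$. The formula then holds up to an integral of winding numbers, caused by critical points of $\chi$ in the essential spectrum. This defect vanishes for all paths if and only if $\sign-\chi$ has at most one critical value.
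\end{abstract}

\maketitle

\section*{Introduction}

In many situations the spectral flow of a path $(D_t)_{t\in[0,1]}$ of selfadjoint Fredholm operators is given by
\begin{equation}\tag{$*$}
\spfl(D_t)=\frac12\int_0^1\tau\bigl(\dot D_t\chi'(D_t)\bigr)\,dt+\frac12\,\tau\bigl(h(D_1)-h(D_0)\bigr)\ .
\end{equation}
Here $\chi$ is a function with limits $\pm1$ at $\pm\infty$, $h=\sign-\chi$ with $\sign=2\cdot1_{\ge0}-1$, and $\tau$ is the operator trace or a semifinite trace. The right hand side exists as soon as
\begin{itemize}
\item[(i)] $\int_0^1\|\dot D_t\chi'(D_t)\|_1\,dt<\infty$,
\item[(ii)] $h(D_1)-h(D_0)$ is of trace class.
\end{itemize}
We ask whether these two conditions are enough.

Such formulas go back to Getzler \cite{ge} and Carey--Phillips \cite{cp1,cp2}, who treated bounded perturbations and special weights $\chi'$. Wahl \cite{w1} derived $(*)$ from the winding number for $C^1$-paths with common domain and compact resolvents. She assumed that $\phi(D_t)$ is continuous in the trace norm for a suitable majorant $\phi$ of $1-\chi^2$ and $\chi'$. For semifinite algebras see \cite{w2,acs}. The closest result to ours is due to Carey--Potapov--Sukochev \cite{cps}. They prove $(*)$ under (i) and (ii) for $C^1$-paths and non-negative $\chi'\in C^2$, provided that the resolvents are $\tau$-compact or, for bounded operators, that $\chi'$ is supported in the gap of the essential spectrum around zero. In these theorems the weight vanishes on the essential spectrum.

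Weights that meet the essential spectrum occur in the work on the spectral shift function for trace class, relatively trace class and trace compatible perturbations \cite{pu,glmst,as}, on nonunital spectral triples \cite{cgprs} and on regularized indices \cite{cgk,fk}. Loops of unitaries and their Cayley transforms are treated in \cite{aclr}. These results concern particular weights or particular classes of perturbations.

In this paper we assume (i) and (ii) and nothing about the spectrum except the Fredholm property. The path need only be absolutely continuous, and $\chi\in C^1(\R)$ need not be monotone. We show that $(*)$ is false in this generality, and we compute the error exactly: it is half the integral of a function whose values are winding numbers (Theorem \ref{main}). It vanishes whenever $h$ is constant on the set of critical points of $\chi$ in the essential spectrum, and this condition is optimal (Corollary \ref{crit}). For a normalizing function in the sense of \cite{w1} the outcome is that $(*)$ holds for all paths satisfying (i) and (ii) if and only if $e^{\pi i\chi}$ has at most one critical value.

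As an application we prove that the formulas with the weights $(1+x^2)^{-p/2}$ and $e^{-sx^2}$ hold under condition (i) alone. We then consider elliptic operators on noncompact manifolds.

\section{Derivation of the formula and its defect}

Let $\N$ be a von Neumann algebra on a separable Hilbert space $H$, with a faithful normal semifinite trace $\tau$. The classical case is $\N=B(H)$ with the operator trace. We write $\|A\|_1=\tau(|A|)$. Let $l^1$ be the ideal of all $A\in\N$ with $\|A\|_1<\infty$ and let $\K$ be its norm closure. The elements of $\K$ are called compact. The trace norm is lower semicontinuous under strong convergence. A strongly measurable family $A_t\in\N$ with $\int(\|A_t\|+\|A_t\|_1)\,dt<\infty$ is Bochner integrable in the separable space $L^1(\N,\tau)$. Hence its integral lies in $l^1$ and commutes with $\tau$.

Let $D$ be selfadjoint and affiliated to $\N$. A point $x\in\R$ lies outside the essential spectrum of $D$ if $\tau(1_J(D))<\infty$ for some open interval $J\ni x$. If this holds for $x=0$, then $D$ is called Fredholm. By $H(D)$ we denote the domain of $D$ with the graph norm.

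An \emph{absolutely continuous Fredholm path} is a path $(D_t)_{t\in[0,1]}$ of such Fredholm operators with common domain for which $t\mapsto D_t\in B(H(D_0),H)$ is absolutely continuous in norm. We fix such a path. The strong derivative $\dot D_t$ exists for almost every $t$ and is symmetric, and $\dot D_t(D_t+i)^{-1}\in\N$ has integrable norm. The resolvent $G=G_t(z)=(z-D_t)^{-1}$ is absolutely continuous with $\dot G=G\dot D_tG$. In particular $g(D_t)$ is norm continuous for $g\in C_0(\R)$.

Let $\Sigma$ be the union of the essential spectra of the $D_t$. Suppose that $g\in C_c(\R)$ equals $1$ on an interval $J$ and that the support projection $Q$ of $g(D_s)$ has finite trace. If $\|g(D_t)-g(D_s)\|<1$, then $1_J(D_t)\wedge(1-Q)=0$, so that $\tau(1_J(D_t))\le\tau(Q)$. Since $[0,1]$ is compact, it follows that $\Sigma$ is closed and that
\begin{equation}\label{rank}
\sup_t\tau(1_K(D_t))<\infty\quad\text{for compact }K\subset\R\setminus\Sigma\ .
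\end{equation}

We call a norm continuous loop $u$ of unitaries in $\N$ \emph{essentially constant} if $u_t-u_0\in\K$ for all $t$. Its winding number $w(u)\in\R$ is that of $u_tu_0^{-1}$, see \cite[\S3]{w2}. It is invariant under homotopies through essentially constant loops, and it is an integer in the classical case. If $u$ is absolutely continuous with $\int\|\dot u_t\|_1\,dt<\infty$, then
\begin{equation}\label{wind}
w(u)=\frac1{2\pi i}\int\tau(u_t^{-1}\dot u_t)\,dt\ .
\end{equation}
In \cite{w2} this is stated for loops that are piecewise $C^1$ in $l^1$. The general case follows by piecewise linear interpolation.

Choose $\delta>0$ with $[-\delta,\delta]\cap\Sigma=\emptyset$. Let $\chi_0$ be a smooth odd non-decreasing function with limits $\pm1$, $\chi_0'(0)>0$ and $\supp\chi_0'\subset(-\delta,\delta)$. Put $h_0=\sign-\chi_0$ and $S_j=(\sign\cdot1_{[-\delta,\delta]})(D_j)$ for $j=0,1$.

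\begin{ddd}\label{sf}
Extend $(D_t)$ at its endpoints by the segments $D_j+sS_j$, $0\le s\le\delta$, to a path $(\tilde D_t)$ from $D_0+\delta S_0$ to $D_1+\delta S_1$. The spectral flow is
$$\spfl(D_t)=w\bigl(e^{\pi i(\chi_0(\tilde D_t)+1)}\bigr)\ .$$
\end{ddd}

The new endpoints have no spectrum in $(-\delta,\delta)$, and the non-negative spectral projection is constant along the added segments. So this is the spectral flow of \cite{w1,w2,ph}.

We will use Krein's trace formula in the following form \cite{cpi,ads}. If $A_0,A_1\in\N$ are selfadjoint and $A_1-A_0\in l^1$, then there is a compactly supported $\xi\in L^1(\R)$ such that for all $\Phi\in C^\infty(\R)$
\begin{equation}\label{krein}
\Phi(A_1)-\Phi(A_0)\in l^1\ ,\qquad\tau\bigl(\Phi(A_1)-\Phi(A_0)\bigr)=\int\Phi'(y)\xi(y)\,dy\ .
\end{equation}

A $C^1$-function need not preserve trace class perturbations, see \cite{pe}. The following auxiliary lemma lets us work with those that do so for a given pair of operators. By $g_\ve$ we denote the convolution of a function $g$ with a smooth even non-negative mollifier supported in $[-\ve,\ve]$, obtained by scaling a fixed one.

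\begin{lem}\label{approx}
Let $A,B\in\N$ be selfadjoint and let $\gamma\in C^1(\R)$ be $2\pi$-periodic. If $T=e^{iA}-e^{iB}$ and $W=\gamma(A)-\gamma(B)$ are in $l^1$, then
$$\lim_{\ve\to0}\tau\bigl(\gamma_\ve(A)-\gamma_\ve(B)\bigr)=\tau(W)\ .$$
\end{lem}

\begin{proof}
The operator $e^{imA}-e^{imB}$ is a sum of $|m|$ terms of the form $\pm e^{ijA}Te^{ikB}$. Hence for smooth periodic $\varphi$ and bounded Borel $\theta$
\begin{equation}\label{four}
\|\theta(A)(\varphi(A)-\varphi(B))\theta(B)\|_1\le\sum_m|m\hat\varphi(m)|\cdot\|\theta(A)T\theta(B)\|_1\ .
\end{equation}
In particular $R=W-\gamma_\ve(A)+\gamma_\ve(B)$ is in $l^1$. Since $\gamma'$ is uniformly continuous, $\|R\|=o(\ve)$. We have to show that $\tau(R)\to0$.

Fix a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$. For $\ve<1$ let $\theta_s$ be the $2\pi$-periodization of $x\mapsto\ve^{-1/2}\theta((x-s)/\ve)$. Integrals over $s$ are taken over $[0,2\pi]$, and all estimates are uniform in $s$. We have $\int\theta_s(x)^2\,ds=1$. Writing $S\in l^1$ as a product of two operators of $L^2$-norm $\|S\|_1^{1/2}$ and using the Cauchy--Schwarz inequality we get
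\begin{equation}\label{cs}
\int\|\theta_s(A)S\theta_s(B)\|_1\,ds\le\|S\|_1\ .
\end{equation}
Fourier expansion gives
$$Q:=\int\theta_s(B)\theta_s(A)\,ds=\sum_mp_me^{imB}e^{-imA}\ ,\qquad p_m=2\pi|\hat\theta_0(m)|^2\ .$$
Here $\sum p_m=1$ and $\sum m^2p_m=O(\ve^{-2})$. Thus $\|1-Q\|_1\le\sum|m|p_m\|T\|_1=O(\ve^{-1})$ and $\tau(R(1-Q))\to0$. With $R_s=\theta_s(A)R\theta_s(B)$ we have $\tau(RQ)=\int\tau(R_s)\,ds$. So it suffices to prove that $\int\|R_s\|_1\,ds\to0$.

Put $c_s=-ie^{-is}\gamma'(s)$ and
$$\varphi_s(x)=\beta_s(x)\bigl(\gamma_\ve(x)-\gamma(s)-c_s(e^{ix}-e^{is})\bigr)\ .$$
Here $\beta_s$ is a smooth periodic function that equals $1$ on $\supp\theta_s$, is supported within $2\ve$ of $s+2\pi\Z$ and satisfies $\beta_s^{(j)}=O(\ve^{-j})$. On $\supp\beta_s$ the bracket and its first two derivatives are $o(\ve)$, $o(1)$ and $o(\ve^{-1})$, respectively. Splitting the sum at $|m|=1/\ve$ we obtain
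$$\sum_m|m\hat\varphi_s(m)|\le C\bigl(\ve^{-1/2}\|\varphi_s'\|_{L^2}+\ve^{1/2}\|\varphi_s''\|_{L^2}\bigr)=o(1)\ .$$
Furthermore
$$R_s=\theta_s(A)(W-c_sT)\theta_s(B)-\theta_s(A)(\varphi_s(A)-\varphi_s(B))\theta_s(B)\ .$$

Let $P$ be a projection of finite trace and let $P_s$ be the range projection of $\theta_s(A)P$. Then $\tau(P_s)\le\tau(P)$, so
$$\|P_sR_s\|_1\le\tau(P)\|\theta_s\|_\infty^2\|R\|=o(1)\ .$$
On the other hand $(1-P_s)\theta_s(A)=(1-P_s)\theta_s(A)(1-P)$. We apply this to the first term of $R_s$ and \eqref{four} to the second. Then \eqref{cs} yields
$$\limsup_{\ve\to0}\int\|R_s\|_1\,ds\le\|(1-P)W\|_1+\|\gamma'\|_\infty\|(1-P)T\|_1\ .$$
The right hand side is arbitrarily small for suitable $P$.
\end{proof}

Now let $\chi\in C^1(\R)$ be real-valued with $\lim_{x\to\pm\infty}\chi(x)=\pm1$. The operator $\dot D_t\chi'(D_t)$ may be unbounded. By its trace norm we mean the supremum over $L$ of $\|\dot D_t(1_{[-L,L]}\chi')(D_t)\|_1$. If this is finite, then $B\mapsto\tau(\dot D_t(1_B\chi')(D_t))$ extends from bounded Borel sets to a finite measure on $\R$. We define $\tau(\dot D_t\chi'(D_t))$ as its total mass. These are the usual trace norm and trace whenever $\dot D_t\chi'(D_t)$ extends to an element of $L^1(\N,\tau)$.

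From now on we assume (i). Put
$$Z=\{x\in\Sigma\mid\chi'(x)=0\}\ ,\qquad\Omega=\R\setminus Z\ .$$
A compact set $K\subset\Omega$ is the union of a compact set disjoint from $\Sigma$ and a compact set on which $\chi'$ has no zero. Applying \eqref{rank} to the first and (i) to the second we get
\begin{equation}\label{loc}
\int_0^1\|\dot D_t1_K(D_t)\|_1\,dt<\infty\ .
\end{equation}
Therefore
$$\mu(g)=\int_0^1\tau\bigl(\dot D_tg(D_t)\bigr)\,dt$$
defines a real Radon measure on $\Omega$. This is the spectral averaging measure of Birman--Solomyak \cite{bs1}. By (i) the measure $\chi'\mu$ is finite. Since $\chi'$ vanishes on $Z$, its total mass $\mu(\chi')$ is the integral in $(*)$.

Let $\A$ be the algebra of bounded Borel functions $g$ with $g(D_1)-g(D_0)\in l^1$. For $g\in\A$ put
$$\Delta(g)=\tau\bigl(g(D_1)-g(D_0)\bigr)\ .$$
For trace compatible bounded perturbations, the identity $\Delta(q)=\mu(q')$ and the absolute continuity of $\mu$ in the next two lemmas are due to Azamov--Sukochev \cite{as}.

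\begin{lem}\label{chain}
\begin{enumerate}
\item Let $q\in C_c^\infty(\Omega)$. Then $q(D_t)$ is absolutely continuous, its derivative has integrable trace norm, and for bounded continuous $g$
$$\tau\Bigl(g(D_t)\frac d{dt}q(D_t)\Bigr)=\tau\bigl(\dot D_t(gq')(D_t)\bigr)$$
almost everywhere. In particular $q\in\A$ and $\Delta(q)=\mu(q')$.
\item If $g\in C_0(\R)$ is constant on $Z$, then $g(D_t)-g(D_0)\in\K$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q\in C_c^\infty(\R)$ choose a compactly supported extension $\tilde q$ to $\mathbb C$ with $\supp\tilde q\cap\R=\supp q$ and $\bar\partial\tilde q=O(|\im z|^2)$. We drop the index $t$ and write $\dot q$ for $\frac d{dt}q(D_t)$. The Helffer--Sj\"ostrand formula \cite[\S2.2]{da} gives
\begin{equation}\label{hs}
q(D)=-\frac1\pi\int\bar\partial\tilde q(z)\,G\,d^2z\ ,\qquad
\dot q=-\frac1\pi\int\bar\partial\tilde q(z)\,G\dot DG\,d^2z\ .
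\end{equation}

(1) Let $K\subset\Omega$ be a compact neighbourhood of $\supp q$ and $E=1_K(D)$. Since $\dot D$ is symmetric,
$$G\dot DG=G(\dot DE)G+EG(\dot DE)^*G(1-E)+(1-E)G\dot DG(1-E)\ .$$
The last term is holomorphic near $\supp\tilde q$, so it does not contribute to \eqref{hs}. The first two have trace norm at most $|\im z|^{-2}\|\dot DE\|_1$. By \eqref{loc} the trace norm of $\dot q$ is integrable.

After multiplication by $g(D)$ the second term has trace zero, and the first has trace $\tau(\dot DEg(D)G^2)$. The formula follows since $-\frac1\pi\int\bar\partial\tilde q(z)G^2\,d^2z=q'(D)$.

(2) If $g$ vanishes on $Z$, it is a uniform limit of functions in $C_c^\infty(\Omega)$, and (1) applies. Otherwise $Z$ is compact, and it is enough to treat one real function $q\in C_c^\infty(\R)$ that equals $1$ near $Z$.

Choose $\beta\in C_c^\infty(\R)$ with $\beta q=\beta$ and $\beta=1$ on an open set $U\supset Z$. Put $E=1_U(D)$. Differentiating $\beta(D)q(D)=\beta(D)$ gives $\beta(D)\dot q=\dot\beta\,(1-q(D))$. Hence $E\dot qE=0$ and
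$$\dot q=\dot q(1-E)+\bigl(\dot q(1-E)\bigr)^*E\ .$$
For large $L$ write $1-E=E'+E''$ with $E'=1_{[-L,L]\setminus U}(D)$ and $E''=1_{\R\setminus[-L,L]}(D)$. By \eqref{hs} and \eqref{loc} the trace norm of $\dot qE'$ is integrable in $t$. On $\supp\tilde q$ we have $\|GE''\|\le C/L$ and $\|G\dot D\|\le C|\im z|^{-1}\|\dot D(D+i)^{-1}\|$. Hence $\int_0^1\|\dot qE''\|\,dt=O(1/L)$. So $q(D_t)-q(D_0)$ lies within $O(1/L)$ of $l^1$ for every large $L$.
\end{proof}

\begin{lem}\label{cone}
\begin{enumerate}
\item The measure $\mu$ is absolutely continuous.
\item If $g\in\A\cap C_c^1(\Omega)$, then $\Delta(g)=\mu(g')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in C_c^\infty(\Omega)$ be real. We apply \eqref{krein} to $a(D_0),a(D_1)$ and Lemma \ref{chain} to $\Phi\circ a$, where $\Phi$ is smooth and $\Phi(0)=0$. This gives $\mu((\Phi'\circ a)a')=\int\Phi'\xi$. So the image of $a'\mu$ under $a$ is absolutely continuous.

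It suffices to show that $\mu(N)=0$ for each compact null set $N\subset\Omega$ of small diameter. To simplify the notation let $N\subset[0,r]$ and $[-r,5r]\subset\Omega$. For $s\in[3r,4r]$ choose $a$ with
$$a(x)=1+x\ \text{ on }[0,r]\ ,\qquad a(x)=1+s-x\ \text{ on }[s-r,s]\ ,$$
and such that $a$ takes values in $[1,1+r]$ nowhere else. Evaluating the image measure on $1+N$ we get $\mu(N)=\mu(s-N)$. By Fubini's theorem $|\mu|(s-N)=0$ for almost every $s\in[3r,4r]$. Hence $\mu(N)=0$.

(2) The algebra $\A$ contains $C_c^\infty(\Omega)$. Using a partition of unity we may therefore assume that $g$ is supported in the interior of a compact interval $J\subset\Omega$. Choose a smooth non-decreasing function $\alpha$ from $\R$ onto $[0,2\pi]$ such that $\alpha'>0$ on $J$ and $\alpha'$ is supported in a compact subinterval of $\Omega$.

Then $e^{i\alpha}-1\in C_c^\infty(\Omega)$, and $g=\gamma\circ\alpha$ for a $2\pi$-periodic $\gamma\in C^1(\R)$ that vanishes near $0$. For small $\ve$ the functions $\gamma_\ve\circ\alpha$ lie in $C_c^\infty(\Omega)$ and have supports in a fixed compact subset of $\Omega$. They converge to $g$ in $C^1$. By Lemma \ref{approx} with $A=\alpha(D_1)$, $B=\alpha(D_0)$, and by Lemma \ref{chain},
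$$\Delta(g)=\lim_{\ve\to0}\Delta(\gamma_\ve\circ\alpha)=\lim_{\ve\to0}\mu\bigl((\gamma_\ve\circ\alpha)'\bigr)=\mu(g')\ .\qedhere$$
\end{proof}

We now also assume (ii), that is $h\in\A$. By \eqref{rank} we have $h_0(D_t)\in l^1$ for all $t$. Hence
$$f=h-h_0=\chi_0-\chi$$
belongs to $\A\cap C^1(\R)\cap C_0(\R)$. We define a loop of bounded selfadjoint operators by
$$F_t=f(D_t)\ \text{ for }t\in[0,1]\ ,\qquad F_t=F_1+(t-1)(F_0-F_1)\ \text{ for }t\in[1,2]\ .$$
On $Z$ we have $f=h$ and $f'=0$. So the compact set
$$Y=h(Z)\cup\{0\}$$
has measure zero by Sard's theorem.

\begin{ddd}\label{defect}
Let $I$ be a component of $\R\setminus Y$. Choose a smooth real function $\Phi$ with $\Phi(0)=0$, $\Phi'\in C_c^\infty(I)$ and $\int\Phi'=1$. The defect function $n$ is given on $I$ by the constant
$$n(y)=w\bigl((e^{2\pi i\Phi(F_t)})_{t\in[0,2]}\bigr)\ .$$
\end{ddd}

The loop is essentially constant. For $t\in[0,1]$ this follows from Lemma \ref{chain}(2), since $e^{2\pi i\Phi\circ f}-1\in C_c(\Omega)$. For $t\in[1,2]$ it follows from $F_t-F_1\in l^1$.

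Linear homotopies show that $n$ does not depend on $\Phi$, and that $F_t$ may be replaced by any selfadjoint loop that agrees with it modulo $\K$. Thus $n$ depends only on $Y$ and on the loop defined by $h(D_t)$ in $\N/\K$, and not on $\chi_0$. In the classical case $n$ takes integer values. If $y$ lies outside the essential spectra of the $F_t$, then $n(y)$ is the spectral flow of the loop $F_t-y$.

\begin{theorem}\label{main}
Let $(D_t)_{t\in[0,1]}$ be an absolutely continuous Fredholm path. Let $\chi\in C^1(\R)$ be real-valued with limits $\pm1$ at $\pm\infty$, and let $h=\sign-\chi$. Assume {\rm(i)} and {\rm(ii)}. Then $n\in L^1(\R)$ and
$$\spfl(D_t)=\frac12\int_0^1\tau\bigl(\dot D_t\chi'(D_t)\bigr)\,dt+\frac12\,\tau\bigl(h(D_1)-h(D_0)\bigr)+\frac12\int_\R n(y)\,dy\ .$$
If $h(D_t)-h(D_0)$ is compact for all $t$, then $n=0$ and $(*)$ holds. This is the case whenever $h$ is constant on $Z=\{x\in\Sigma\mid\chi'(x)=0\}$.
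\end{theorem}

For compact resolvents $Z$ is empty. If $h$ vanishes outside the gap of the essential spectrum around zero, then $h=0$ on $Z$. So the theorem contains the main theorem of \cite{w1} and the formulas of \cite{cps} described in the introduction. If $\chi'$ has no zeros, then $(*)$ holds whatever the essential spectrum is. Note also that (ii) is automatic for loops.

\begin{proof}
We first evaluate Definition \ref{sf} by means of \eqref{wind}. By Lemma \ref{chain}(1) with $q=e^{\pi i(\chi_0+1)}-1$ and $g=e^{-\pi i(\chi_0+1)}$, the interval $[0,1]$ contributes $\frac12\mu(\chi_0')$. On the segment from $D_j$ to $D_j+\delta S_j$ all operators commute. It contributes
$$\tfrac12\tau\bigl(\chi_0(D_j+\delta S_j)-\chi_0(D_j)\bigr)=\tfrac12\tau(h_0(D_j))\ .$$
The segment at $D_0$ is traversed backwards. Therefore
$$2\spfl(D_t)=\mu(\chi_0')+\Delta(h_0)=\mu(\chi')+\Delta(h)+\mu(f')-\Delta(f)\ .$$
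We have to show that $\mu(f')-\Delta(f)=\int n$.

Let $\xi$ be the function from \eqref{krein} for the pair $F_0,F_1$. Then $\Delta(f)=\int\xi$. Let $\nu$ be the image of the finite measure $f'\mu$ under $f$. Then $\nu(\R)=\mu(f')$. If $N$ is a null set, so is $f^{-1}(N)\cap\{f'\ne0\}$. Hence $\nu$ is absolutely continuous by Lemma \ref{cone}(1). Since $Y$ is a null set, it suffices to prove that $\nu-\xi\,dy=n\,dy$ on each component $I$ of $\R\setminus Y$. This is equivalent to
\begin{equation}\label{claim}
w\bigl(e^{2\pi i\Phi(F_t)}\bigr)=\int\Phi'\,d\nu-\int\Phi'\xi\,dy
\end{equation}
for all $\Phi$ as in Definition \ref{defect}.

Put $g=\Phi\circ f\in C_c^1(\R)$. By \eqref{krein} we have $g\in\A$, and the right hand side of \eqref{claim} equals $\mu(g')-\Delta(g)$. Let $K$ be the preimage under $f$ of a compact subinterval of $I$ that contains $\supp\Phi'$. Then $K$ is a compact subset of $\Omega$. Outside $K$ the function $g$ is locally constant and has integer values.

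Choose $\beta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Fix $\ve>0$ so small that $\beta=1$ on the closed $\ve$-neighbourhood of $K$. Outside this neighbourhood $g_\ve=g$. Thus
$$g_\ve-g=\beta g_\ve-\beta g\in\A\cap C_c^1(\Omega)\ .$$
So $g_\ve\in\A$, and Lemma \ref{cone}(2) gives
$$\mu(g')-\Delta(g)=\mu(g_\ve')-\Delta(g_\ve)\ .$$

Define a loop by $X_t=g_\ve(D_t)$ for $t\in[0,1]$ and $X_t=X_1+(t-1)(X_0-X_1)$ for $t\in[1,2]$. We compute $w(e^{2\pi iX_t})$ from \eqref{wind}. Since $e^{2\pi ig_\ve}-1\in C_c^\infty(\Omega)$, the interval $[0,1]$ contributes $\mu(g_\ve')$ by Lemma \ref{chain}(1). By Duhamel's formula the interval $[1,2]$ contributes $\tau(X_0-X_1)=-\Delta(g_\ve)$. Hence $w(e^{2\pi iX_t})$ equals the right hand side of \eqref{claim}.

Finally consider the homotopy
$$u_{s,t}=\exp\bigl(2\pi i((1-s)X_t+s\Phi(F_t))\bigr)\ ,\qquad s\in[0,1]\ .$$
For $t\in[0,1]$ we have $u_{s,t}=1+q_s(D_t)$ with $q_s\in C_c(\Omega)$. For $t\in[1,2]$ the exponent is independent of $t$ modulo $\K$. So each loop $u_{s,\cdot}$ is essentially constant. This proves \eqref{claim}, and with it the formula.

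If $h(D_t)-h(D_0)\in\K$ for all $t$, then the loop $F_t$ agrees with the constant loop $F_0$ modulo $\K$. Hence $n=0$. If $h$ is constant on $Z$, then so is $f$. In that case $f(D_t)-f(D_0)\in\K$ by Lemma \ref{chain}(2), and therefore $h(D_t)-h(D_0)\in\K$.
\end{proof}

\begin{cor}\label{crit}
Let $\chi$ be as in the theorem and let $\Sigma_0\subset\R\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item For every $(\N,\tau)$, formula $(*)$ holds for all absolutely continuous Fredholm paths that satisfy {\rm(i)}, {\rm(ii)} and $\Sigma\subset\Sigma_0$.
\item Formula $(*)$ holds for all smooth loops of bounded selfadjoint Fredholm operators on $\ell^2(\Z)$ that satisfy {\rm(i)} and $\Sigma\subset\Sigma_0$.
\item The function $h$ is constant on $\{x\in\Sigma_0\mid\chi'(x)=0\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By the theorem (3) implies (1), and (1) clearly implies (2).

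Suppose that $a,b\in\Sigma_0$ are critical points of $\chi$ with $h(a)\ne h(b)$. We adapt the standard example of a loop with non-zero spectral flow. Let $P_j$ be the projection onto the span of the basis vectors $e_k$ with $k\ge j$. Write the shift $e_k\mapsto e_{k+1}$ as $e^{iA}$ with $A$ bounded and selfadjoint. For $t\in[0,1]$ put
$$D_t=a+(b-a)\bigl(P_1+t(P_0-P_1)\bigr)\ ,\qquad D_{1+t}=e^{itA}D_1e^{-itA}\ .$$
This is a loop with $\Sigma=\{a,b\}$, and it can be reparametrized to a smooth one.

On $[0,1]$ the velocity has rank one, and a single eigenvalue moves from $a$ to $b$. On $[1,2]$ the spectrum is $\{a,b\}$, so that $\chi'(D_t)=0$. Hence (i) holds. The right hand side of $(*)$ equals $\frac12(\chi(b)-\chi(a))$, while the spectral flow equals $\frac12(\sign b-\sign a)$. The difference is $\frac12(h(b)-h(a))\ne0$.
\end{proof}

Taking $\Sigma_0=\R\setminus\{0\}$ we see that $(*)$ holds for all paths satisfying (i) and (ii) if and only if $h$ has at most one critical value on $\R\setminus\{0\}$. For a normalizing function as in \cite{w1} we have $\chi'(0)>0$, $|h|<1$ on $\R\setminus\{0\}$ and $e^{\pi i\chi}=-e^{-\pi ih}$. This gives the criterion stated in the introduction.

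Condition (i) cannot be weakened to the integrability of the trace, for any $\chi$. To see this choose $x_0\ne0$ with $\chi'(x_0)\ne0$. For $m\ge0$ let $g_m$ be smooth, equal to $0$ on $[0,2^{-m-1}]$ and to $1$ on $[2^{-m},1]$. Define $\lambda_m(t)$ near $x_0$ by
$$N_m\bigl(\chi(\lambda_m(t))-\chi(x_0)\bigr)=g_{m+1}(t)-g_m(t)\ ,$$
where the integer $N_m$ is so large that $\|\lambda_m-x_0\|_{C^1}\le2^{-m-1}|x_0|$. Let $D_t$ be diagonal with eigenvalues $\lambda_m(t)$ of multiplicity $N_m$. This is a $C^1$-loop of invertible operators with $Z=\emptyset$, and each $\dot D_t$ has finite rank. The spectral flow vanishes. But $\tau(\dot D_t\chi'(D_t))=-g_0'(t)$ has integral $-1$.

The common domain can be dispensed with as follows. Assume only that the $D_t$ are Fredholm and that $R_t=(D_t+i)^{-1}$ is absolutely continuous. Replace $\dot D_t$ by $-\dot R_t(D_t+i)^2$ in (i), in $\mu$ and in the formulas. Then
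$$\dot G=-(D+i)G\,\dot R\,(D+i)G\ ,$$
and $\|(D+i)G\|\le C|\im z|^{-1}$ for bounded $z$. For $z=i$ this identity says that $\dot R^*=V\dot RV$, where $V$ is the Cayley transform $(D+i)(D-i)^{-1}$. Hence $\|E\dot R\|_1=\|\dot RE\|_1$ for each spectral projection $E$ of $D$. With these facts the proof of Lemma \ref{chain}(1) goes through, and so does that of Lemma \ref{chain}(2) for $g$ vanishing on $Z$. The domain is not used elsewhere. So Theorem \ref{main} remains true, provided that in its last sentence $h$ is required to vanish on $Z$.

\section{Applications}

\subsection{The polynomial and the Gaussian weight}
For the two classical weights the existence of the integral is the only hypothesis needed.

\begin{prop}\label{classical}
Let $\psi(x)=(1+x^2)^{-p/2}$ with $p>1$, or $\psi(x)=e^{-sx^2}$ with $s>0$. Put $c=\int_\R\psi$, $\chi(x)=\frac2c\int_0^x\psi$ and $h=\sign-\chi$. Let $(D_t)_{t\in[0,1]}$ be an absolutely continuous Fredholm path with
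$$\int_0^1\|\dot D_t\psi(D_t)\|_1\,dt<\infty\ .$$
Then $h(D_1)-h(D_0)\in l^1$ and
$$\spfl(D_t)=\frac1c\int_0^1\tau\bigl(\dot D_t\psi(D_t)\bigr)\,dt+\frac12\,\tau\bigl(h(D_1)-h(D_0)\bigr)\ .$$
\end{prop}

\begin{proof}
Here $Z=\emptyset$, so we only have to verify that $f=\chi_0-\chi$ lies in $\A$. We use double operator integrals and the Sobolev criterion of Birman--Solomyak for their boundedness \cite{bs2}.

Put $r(x)=(1+x^2)^{1/2}$ in the polynomial case and $r(x)=(1+x^2)^{-1/2}$ in the Gaussian case. Let $\beta\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. For $L\ge1$ let $q=f\beta(\cdot/L)$. With constants independent of $L$,
$$|q|\le Cr\psi\ ,\qquad|q'|\le C\psi\ ,\qquad|q''|+|\psi'|\le C\psi/r\ ,\qquad|r'|\le1\ .$$
In particular $r$ and $\psi$ vary by bounded factors on each interval $|x-y|\le r(y)/2$. Both $\psi$ and $r\psi$ are even and decrease on $[0,\infty)$.

Let $k(x,y)=\frac{q(x)-q(y)}{x-y}$. We use Taylor's formula if $|x-y|\le r(y)/2$, and the identity $\partial_yk=(k-q'(y))/(x-y)$ otherwise. This gives
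$$|k|+r(y)|\partial_yk|\le
\begin{cases}
C\psi(y)\,\dfrac{r(y)}{r(y)+|x-y|}&\text{if }|y|\le|x|\ ,\\[2mm]
C\psi(x)&\text{if }|y|\ge|x|\ .
\end{cases}$$
For the bound on $k$ in the second line we used the first line and the symmetry of $k$. Put
$$m(x,y)=\frac{k(x,y)\psi(y)}{\psi(x)^2+\psi(y)^2}\ ,\quad\text{so that}\quad k(x,y)=m(x,y)\psi(y)+\psi(x)m(y,x)\ .$$
It follows that
\begin{multline*}
\int_\R\bigl(|m|^2+r(y)^2|\partial_ym|^2\bigr)\frac{dy}{r(y)}\\
\le C\int_{|y|\le|x|}\frac{r(y)\,dy}{(r(y)+|x-y|)^2}+C\int_{|y|\ge|x|}\frac{\psi(y)^2}{\psi(x)^2}\frac{dy}{r(y)}\ .
\end{multline*}
The second integral is bounded in $x$ by direct computation. For the first we use $r(y)+|x-y|\ge\max(r(x),|x-y|)$ and $r(y)\le2r(x)$. The last inequality can fail only in the Gaussian case and only for $|x-y|\ge\frac12$, and there $r\le1$ suffices.

Thus, in the variable $v(y)=\int_0^yr^{-1}$, the functions $m(x,\cdot)$ form a bounded subset of $H^1(\R)$. By Fourier inversion
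$$m(x,y)=\int a_\lambda(x)e^{i\lambda v(y)}\,d\lambda\ ,\qquad\sup_x\int(1+\lambda^2)|a_\lambda(x)|^2\,d\lambda\le C\ .$$
As in \eqref{cs}, the Cauchy--Schwarz inequality shows that the double operator integral
$$T_m(S)=\int a_\lambda(D_t)\,S\,e^{i\lambda v(D_t)}\,d\lambda$$
satisfies $\|T_m(S)\|_1\le C\|S\|_1$, uniformly in $t$ and $L$.

Let $E=1_{[-M,M]}(D_t)$. By \eqref{hs} the operator $E\dot qE$ is the double operator integral with kernel $k$ applied to $E\dot D_tE\in l^1$. Hence
$$E\dot qE=T_m(S)+T_m(S)^*\ ,\qquad S=E\dot D_t\psi(D_t)E\ .$$
Letting $M\to\infty$ we get $\|\dot q\|_1\le C\|\dot D_t\psi(D_t)\|_1$. Therefore $\|q(D_1)-q(D_0)\|_1$ is bounded independently of $L$. Since $q\to f$ uniformly for $L\to\infty$, we conclude that $f\in\A$.
\end{proof}

In contrast to the $p$-summable and $\theta$-summable cases of \cite{cp1,cp2,w1}, the operators $\psi(D_t)$ need not be compact, and $D_t-D_0$ need not be bounded or relatively compact.

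\subsection{Elliptic operators on noncompact manifolds}
Let $M$ be a Riemannian manifold of dimension $d$ without boundary. Let $(D_t)_{t\in[0,1]}$ be symmetric elliptic differential operators of first order on a hermitian vector bundle over $M$. We assume that the coefficients are smooth in $t$ and independent of $t$ outside a compact set. We also assume that $D_0$ is essentially selfadjoint and Fredholm.

By local elliptic regularity the closures of the $D_t$ are selfadjoint, have the same domain and form a $C^1$-path. By Rellich's theorem $(D_t+i)^{-1}-(D_0+i)^{-1}$ is compact. Hence each $D_t$ is Fredholm, and $h(D_t)-h(D_0)$ is compact for every $\chi$. So there is no defect.

The operator $\dot D_t(D_t+i)^{-d-2}$ maps $L^2$ into the sections of Sobolev class $H^{d+1}$ supported in a fixed compact set, with a bound that is uniform in $t$. Its trace norm is therefore bounded in $t$. Consequently $(*)$ holds for every $\chi\in C^1(\R)$ that has limits $\pm1$, satisfies $|\chi'(x)|\le C(1+|x|)^{-d-2}$ and fulfils (ii). By Proposition \ref{classical} it holds without further conditions for the Gaussian weights and for the polynomial weights with $p\ge d+2$. No assumption on the geometry at infinity is needed beyond those on $D_0$.

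\end{document}
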